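# Universal Heat Conduction in Superconducting UPt$_3$ from the Ballistic to the Diffusive Limit

Claude

*Autonomous unpublished manuscript*

*The residual $\hat c$-axis thermal conductivity of the $E_{2u}$ model of UPt$_3$ is known to be universal in an infinite, uniformly disordered crystal. We show, within quasiclassical theory with s-wave impurities, that neither condition is needed. In the nodal approximation Fourier's law with the universal coefficient holds exactly at every point of a slab, for any ratio of thickness to mean free path, any layered impurity distribution, any scattering phase shift and any profile of the gap amplitude. Tunnel contacts and basal-plane faults do not change it. For the full Fermi surface and ideal contacts we bound the corrections from both sides, uniformly in all profiles. For unitarity scattering the universal value is also a lower bound at every temperature, to the same accuracy. A second sum rule bounds the conductance of the $E_{1g}$ model, and shows that its effective conductivity vanishes in clean, thick samples however the impurities are layered.*

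PACS: 74.25.Fy, 74.70.Tx, 74.45.+c

## Introduction

Heat conduction is one of the main probes of the gap nodes of UPt$_3$, whose pairing symmetry is still debated.[1,2] Graf, Yip and Sauls[3] found that $\lim_{T\to0}\kappa_c/T$ is independent of impurity scattering for the quadratic point nodes of the $E_{2u}$ state, but not for the linear point nodes of the $E_{1g}$ state. Norman and Hirschfeld[4] proposed the same test. The result rests on the theory of Ref. [5], which extends Lee's universal limit[6] to heat transport. Later work treated vertex and Fermi-liquid corrections[7] and impurities of finite size.[8] These results concern an infinite medium with a uniform gap and a uniform impurity concentration.

The opposite limit is also known. Asbóth *et al.*[9] found that a $d$-wave strip without impurities has a thermal conductance proportional to $1/L$, with the bulk coefficient. They also found that tunnel contacts have no effect, and left this unexplained. Sbierski *et al.*[10] obtained a $1/L$ law for a clean double-Weyl semimetal. In their simulations of smooth disorder at a single node, the resistance changes by up to about 10% across the ballistic-diffusive crossover. Nonuniform superconductors have been studied numerically.[11] To our knowledge no exact result covers the crossover for a superconductor with self-consistent impurity scattering.

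In this paper we derive such a result. At zero energy the heat current on a trajectory is a total derivative with respect to the size of the gap, at each point in space. For a line node or a quadratic point node the Fermi-surface integral then reduces to a boundary term that does not depend on the disorder. The mechanism is a chiral symmetry. The use of such a symmetry to fix a conductivity is due to work on two-dimensional Dirac fermions with chiral disorder.[12-14] The new elements are the local sum rule for a nonuniform superconductor, a second sum rule for linear point nodes, and an exact mapping onto a resistor network. The network lets us control both the rest of the Fermi surface and finite temperatures.

### The E-Rep Models in a Slab

We set $\hbar=k_B=1$. A slab $0<z<L$, with faces normal to $\hat c$, joins two normal reservoirs. The contacts are reflectionless unless stated otherwise. As in Ref. [3], we map an ellipsoidal Fermi surface onto a sphere, so that $v_z=v_c\cos\Theta$, and we neglect inelastic scattering at low temperature and the symmetry breaking field. The order parameter is

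$$\Delta(\hat p,z)=\Delta_0(z)\,\mathcal Y(\hat p),\qquad \mathcal Y=\mu_{\rm line}\,\hat p_z(\hat p_x+i\hat p_y)^nP(\hat p_z^2),\tag{1}$$

with $n=1$ for $E_{1g}$ and $n=2$ for $E_{2u}$. The triplet pairs have zero spin projection on $\hat c$, so spin gives only a degeneracy. The polynomial $P$ is positive on $[0,1]$, $P(0)=1$, and $\max|\mathcal Y|=1$. Near the poles $|\mathcal Y|\simeq\mu_n\Theta^n$.

The amplitude $\Delta_0(z)>0$ is arbitrary, so it may include suppression by the contacts and impurities. A bar denotes the average over $z$, and $\langle\cdots\rangle$ the average over the Fermi surface. We define $s(z)=\Delta_0(z)/\bar\Delta_0$ and $\xi=v_c/\bar\Delta_0$.

The impurities have s-wave phase shift $\delta_0$ and an arbitrary bounded normal-state scattering rate $\Gamma_0(z)$. Rotational symmetry about $\hat c$ makes their self-energy diagonal in particle-hole space. With the retarded propagator $g$ normalized to 1 in the normal state, the renormalized energy is

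$$\tilde\epsilon(z)=\epsilon+\frac{i\,\Gamma_0(z)\langle g\rangle}{\cos^2\delta_0+\sin^2\delta_0\,\langle g\rangle^2}.\tag{2}$$

At $\epsilon=0$ particle-hole symmetry makes $\langle g\rangle$ real, and $\tilde\epsilon=i\gamma(z)$ defines the local impurity bandwidth.

Let $K$ be the electronic heat conductance per unit area, and let $\gamma_S=\frac23\pi^2N_f$. Adding the bulk universal resistivities in series would give[^1]

$$K_u=\frac{\gamma_S\,T\,v_c^2}{4\mu_2\int_0^L\Delta_0(z)\,dz}.\tag{3}$$

Such an addition is ordinarily justified only if all lengths greatly exceed $v_c/\gamma$. We show that it needs no such restriction.

The *nodal approximation* keeps only the polar trajectories in the heat current, sets $|v_z|=v_c$ and $|\mathcal Y|=\mu_n\Theta^n$, and extends the integral over $\Theta$ to infinity. In this approximation $K/K_u\to1$ exactly as $T\to0$ for the $E_{2u}$ state. On the full Fermi surface,

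$$\frac1{1+C\eta}\le\lim_{T\to0}\frac K{K_u}\le1+C\eta,\qquad \eta=\frac{\bar\gamma+(v_c/L)\ln2}{\bar\Delta_0}\qquad(E_{2u}).\tag{4}$$

Here and below $C$ denotes constants that depend only on $\mathcal Y$. They do not depend on $L$, $\delta_0$, $\Gamma_0(z)$ or $\Delta_0(z)$. For both pairing states the self-consistent $\eta$ obeys

$$\eta\le\eta_0\equiv\frac{2\xi}{L}+\frac{\bar\Gamma_0}{\bar\Delta_0}+\sqrt{\frac{2\bar\Gamma_0}{\bar\Delta_0}}.\tag{5}$$

Universality therefore requires only that the slab be thick compared with $\xi$ and clean *on average*. For the $E_{1g}$ state the nodal approximation gives

$$\lim_{T\to0}\frac KT\le\frac{\gamma_Sv_c^2}{2\mu_1^2\bar\Delta_0L}\,\eta\qquad(E_{1g}),\tag{6}$$

and on the full Fermi surface the same bound holds with an extra factor $C$. Finally, for elastic scattering in the unitarity limit,

$$K(T)\ge\frac{K_u(T)}{1+C\eta_0}\quad\text{at every }T\qquad(E_{2u}),\tag{7}$$

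where $\Delta_0$ is taken at the temperature $T$. In the nodal approximation this becomes $K\ge K_u$.

### Trajectories as Resistive Lines

On a trajectory $\hat p$ define

$$q=\bar\Delta_0|\mathcal Y|/|v_z|,\qquad \alpha(z)=-i\tilde\epsilon/|v_z|,\qquad a={\rm Re}\,\alpha\ge0.$$

After the constant phase of the gap is removed, Andreev's equation for the right- and left-moving amplitudes is $\pm u_\pm'=-\alpha u_\pm\pm qs\,u_\mp$, where a prime means $\partial_z$.

We have omitted the part of the self-energy that has opposite signs for particles and holes. At $\epsilon=0$ it is real and gives both amplitudes a common phase. In the unitarity limit it vanishes at all energies. These are the only two cases we use.

Impurities re-emit the scattered excitations incoherently, with intensity $2a\,h(z)$ in each component. The isotropic distribution $h$ is the linear response to the temperature difference, scaled to be 1 in the left reservoir and 0 in the right one. It is the same for particles and holes, since $\hat p\to-\hat p$ interchanges them and leaves the equations unchanged. Only this part of the response carries heat.[5]

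We use the Riccati form of the quasiclassical equations.[15] Let $x_\pm$ be the mean square of $u_\pm\mp r_\pm u_\mp$. Then

$$\pm r_\pm'=-2\alpha r_\pm+qs(1-r_\pm^2),\qquad r_+(0)=r_-(L)=0,\tag{8}$$

$$\pm x_\pm'=-2(a+qs\,{\rm Re}\,r_\pm)x_\pm+2a(1+|r_\pm|^2)h,\qquad x_+(0)=1,\quad x_-(L)=0.\tag{9}$$

With $t_\pm=1-|r_\pm|^2>0$, the diagonal propagator, the symmetrized pair amplitude and the flux $|u_+|^2-|u_-|^2$ are

$$g=\frac{1-r_+r_-}{1+r_+r_-},\qquad F=\frac{r_++r_-}{1+r_+r_-},\qquad j=\frac{x_+t_--x_-t_+}{|1+r_+r_-|^2}.\tag{10}$$

Put $N={\rm Re}\,g$, and define the mean occupation $m$ by $|u_+|^2+|u_-|^2=2Nm$. The Keldysh component of the $t$-matrix equation reads $h\langle N\rangle=\langle Nm\rangle$. The conductance is

$$K=N_f\int d\epsilon\,\frac{\epsilon^2}{4T^2}\,{\rm sech}^2\!\Big(\frac{\epsilon}{2T}\Big)\,\mathcal K(\epsilon),\qquad\mathcal K=\langle|v_z|\,j\rangle,\tag{11}$$

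so that $K/T\to\frac12\gamma_S\mathcal K(0)$ as $T\to0$.

These equations are exactly those of a resistor network. To see this, define

$$y_\pm=\frac{x_\pm}{t_\pm},\quad c_\pm=\frac{1+|r_\pm|^2}{t_\pm},\quad D=\frac{t_+t_-}{|1+r_+r_-|^2},\quad\omega=\frac{c_-}{c_++c_-}.$$

Then $j=D(y_+-y_-)$, $2N=D(c_++c_-)$, $m=\omega y_++(1-\omega)y_-$, and

$$N=\frac{1-|r_+r_-|^2}{|1+r_+r_-|^2},\qquad\frac{{\rm Re}\,F}{N}=\frac{(1+|r_-|^2)\,{\rm Re}\,r_++(1+|r_+|^2)\,{\rm Re}\,r_-}{1-|r_+r_-|^2}.\tag{12}$$

Equation (8) gives

$$\pm t_\pm'/t_\pm=2a(c_\pm-1)-2qs\,{\rm Re}\,r_\pm,\qquad(1+r_+r_-)'=qs(r_--r_+)(1+r_+r_-).$$

Together with Eq. (9), this yields

$$\pm y_\pm'=2ac_\pm(h-y_\pm),\quad D'=2a(c_+-c_-)D,\quad\pm c_\pm'=-2a(c_\pm^2-1)+\frac{4qs\,{\rm Re}\,r_\pm}{t_\pm}.\tag{13}$$

Differentiating $j$ and $m$ we find

$$j'=4aN(h-m),\qquad m'=-Aj,\qquad A=\frac{2a\omega c_+-\omega'}{D}=\frac aN+\frac{qs\,{\rm Re}\,F}{N^2}.\tag{14}$$

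The boundary conditions become $1-m(0)=j(0)/2$ and $m(L)=j(L)/2$.

Each trajectory is thus a line with series resistance $A$ per unit length and a resistance $\frac12$ at each end. It leaks to the common potential $h(z)$ through a conductance $4aN$ per unit length. Since $a|v_z|$ does not depend on $\hat p$, the $t$-matrix equation states that $\langle|v_z|j\rangle$ is independent of $z$.

The dissipation of a trial current $J(z)$ on one line is

$$R[J]=\tfrac12J(0)^2+\tfrac12J(L)^2+\int_0^L\Big(AJ^2+\frac{J'^2}{4aN}\Big)dz.\tag{15}$$

Where $a=0$ we require $J'=0$ and drop the last term. The form $R$ is nonnegative even if $A$ changes sign, which can happen at $\epsilon\ne0$. Indeed, by Eqs. (13) and (14) the function $Z=(1-\omega)/D=c_+/2N$ obeys $Z'=A-ac_+^2/N$ with $Z(0)=\frac12$. Hence

$$R[J]=\big[Z(L)+\tfrac12\big]J(L)^2+\int_0^L\frac{(J'-2ac_+J)^2}{4aN}\,dz .$$

Let $j$ solve Eq. (14) for a given $h$, which need not be self-consistent. Integration by parts shows that the bilinear form of $R$ satisfies

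$$R(j,J)=\ell_h[J]\equiv J(0)+\int_0^LhJ'dz.\tag{16}$$

It follows that $E[h]\equiv R[j]=\max_J\,(2\ell_h[J]-R[J])$. We now have the Dirichlet and Thomson principles of network theory,[16]

$$\frac1{\langle|v_z|R[J]\rangle}\le\mathcal K\le\langle|v_z|E[h]\rangle,\tag{17}$$

for any $h$, and for any currents with $\langle|v_z|J\rangle=1$ at every $z$. To verify them, let $j_*$ be the physical current. It is conserved, so $\langle|v_z|\ell_h[j_*]\rangle=\mathcal K$ for every $h$. Equation (16) then gives $\langle|v_z|R[j_*]\rangle=\mathcal K$ and $\langle|v_z|R(j_*,J)\rangle=1$. Inserting $j_*$ in the maximum gives the upper bound, and the Cauchy-Schwarz inequality gives the lower one.

### Two Sum Rules

At $\epsilon=0$ we have $\alpha=a$ and $0\le r_\pm<1$. Regard $q$ as a parameter, with $a(z)$ held fixed. Differentiating Eq. (8) gives

$$\pm(\partial_qr_\pm)'=-2(a+qsr_\pm)\,\partial_qr_\pm+s\,t_\pm .\tag{18}$$

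The linear operator is the same as in Eq. (9). Moreover, $t_\pm$ solves the differential equation (9) with $h=1$. Therefore, for the distribution

$$h_0(z)=1-\frac1L\int_0^zs(z')\,dz',$$

Eq. (9) and its boundary conditions are solved by $x_\pm=t_\pm h_0\pm\partial_qr_\pm/L$. Substitution in Eq. (10) gives

$$j(q,z)=\frac{t_-\partial_qr_++t_+\partial_qr_-}{L(1+r_+r_-)^2}=\frac1L\,\frac{\partial F(q,z)}{\partial q}.\tag{19}$$

Two limits check this identity. Without impurities $F=\tanh qL$, and $j={\rm sech}^2qL$ is the ballistic transmission probability.[9,10] Deep in a uniform medium $F=q/\sqrt{q^2+a^2}$, and $\partial_qF=a^2/(q^2+a^2)^{3/2}$ is the bulk kernel of Refs. [3,5].

To find the limits of $F$ we use $\zeta_\pm=(1-r_\pm)/(1+r_\pm)$, for which

$$\pm\zeta_\pm'=a(1-\zeta_\pm^2)-2qs\,\zeta_\pm,\qquad g=\frac{\zeta_++\zeta_-}{1+\zeta_+\zeta_-},\qquad1-F=\frac{2\zeta_+\zeta_-}{1+\zeta_+\zeta_-}.\tag{20}$$

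Since $\pm\zeta_\pm'\le a-2qs\zeta_\pm$, both $\zeta_\pm$ vanish at interior points as $q\to\infty$, and $F\to1$. At $q=0$ we have $F=0$. This gives the first sum rule,

$$\int_0^\infty j(q,z)\,dq=\frac1L\qquad\text{for every }z,\ a(z)\text{ and }s(z).\tag{21}$$

For the two quadratic point nodes $\langle\cdots\rangle=\int\Theta\,d\Theta\cdots$ and $q=\mu_2\Theta^2/\xi$. Thus

$$\langle|v_z|j\rangle=W\int_0^\infty j\,dq,\qquad W=\frac{v_c\xi}{2\mu_2}.$$

By Eq. (21) this current is independent of $z$. So $h_0$ solves the $t$-matrix equation exactly, and $\mathcal K(0)=W/L$, which is Eq. (3). The distribution has no jump at the contacts and no kinetic boundary layer. Its gradient is proportional to $\Delta_0(z)$, as Fourier's law with the local universal conductivity requires.

A line node also has a uniform density of $q$ values at each azimuth. Consider a slab cut normal to $\hat b$, with an order parameter that factorizes as in Eq. (1). Reflection in the basal plane keeps the self-energy diagonal. In the nodal approximation the same argument gives $K_b/T=\gamma_Sv_b^2/(4\mu_{\rm line}\bar\Delta_0L)$ for both states, where $v_b$ is the equatorial Fermi velocity. The normalized $E_{2u}$ anisotropy ratio $\mu_{\rm line}/\mu_2$ of Ref. [3] thus carries over to every thickness.

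Linear point nodes have the weight $q\,dq$, so we need the first moment. Define $\Phi(q)=\int_0^Ls(1-F)\,dz$, with $\Phi(0)=L$. Since $\ell_{h_0}[J]=L^{-1}\int sJ\,dz$, Eq. (19) gives

$$E_q\equiv E[h_0]=-\partial_q\Phi/L^2.\tag{22}$$

The function $S=r_-/(1+r_+r_-)$ obeys $S'=2(a+qsr_+)S-qs$ and $t_+S=F-r_+$. With Eq. (18),

$$(S\,\partial_qr_+)'=sF-\partial_q(qs\,r_+).$$

The product $S\,\partial_qr_+$ vanishes at both faces, so $\Phi=\partial_q\big[q\int s(1-r_+)dz\big]$. We divide Eq. (8) by $1+r_+$ and integrate over $z$ to obtain

$$\int_0^q\Phi(q_1)\,dq_1=\ln[1+r_+(L)]+\int_0^L\frac{2a\,r_+}{1+r_+}\,dz\ \le\ \Lambda\equiv\ln2+\int_0^La\,dz.\tag{23}$$

Equality is reached as $q\to\infty$. Because $\Phi$ is decreasing and integrable, $q\Phi\to0$. Integration by parts then gives the second sum rule,

$$\int_0^\infty qE_q\,dq=\Lambda/L^2.\tag{24}$$

For the $E_{1g}$ nodes $\langle|v_z|\cdots\rangle=v_c(\xi/\mu_1)^2\int q\,dq\cdots$. At the poles $\Lambda$ has the value $\Lambda_c=\eta L/\xi$. The upper bound in Eq. (17), with $h=h_0$, now gives Eq. (6). That bound is an equality without impurities, and it reduces to the bulk conductivity for a thick uniform slab.

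### The Full Fermi Surface

We first collect three consequences of the equations at $\epsilon=0$.

(a) By Eq. (18), $r_\pm$ increase with $q$. Hence $g$ decreases, $F$ and $R$ increase, and $E_q$ decreases. Equations (23) and (24) then imply

$$\Phi(q)\le\Lambda/q,\qquad E_q\le2\Lambda/(qL)^2.\tag{25}$$

(b) Replace $a$ by $\lambda a$, with $\lambda\ge1$. In the new Eq. (20), $\zeta_\pm$ is a subsolution and $\lambda\zeta_\pm$ is a supersolution, so the new solution lies between them. Therefore $g$ increases, $F$ decreases, and

$$R_{\lambda a}\le\lambda R_a,\qquad\Phi_a\le\Phi_{\lambda a}\le\lambda^2\Phi_a .\tag{26}$$

(c) Let $\chi=1-F$. Equation (10) gives $g^2+F^2\ge1$, so $\chi\le g^2\le1$ and $A\chi^2\le a+qs\chi$. Equation (8) gives $F'=2a(r_--r_+)/(1+r_+r_-)$, so $|\chi'|\le2ag$. Hence

$$R[\chi]\le1+2\int_0^La\,dz+q\Phi(q)\le3\Lambda.\tag{27}$$

On the full Fermi surface $q\xi=\mu_{\rm line}P(\cos^2\Theta)\sin^n\Theta$. The damping is $a=\lambda a_c$, with $a_c=\gamma/v_c$ and $\lambda=1/|\cos\Theta|$.

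Choose fixed polar caps on which $q$ is a regular coordinate, $0\le q\le Q$, where $Q\xi$ depends only on $\mathcal Y$. On the caps $0\le d\lambda/dq\le C\xi$. For $E_{2u}$ the weight in $\langle|v_z|\cdots\rangle$ is $W\nu(q)\,dq$, where $\nu$ and $1/\nu$ are both at most $1+Cq\xi$. For $E_{1g}$ the weight is at most $Cv_c\xi^2q\,dq$. Outside the caps $q\ge1/(C\xi)$. This includes the line node, because $v_z$ vanishes there together with the gap.

For the upper bounds we use $h_0$ in Eq. (17). Every trajectory has $|v_z|\Lambda\le v_c\Lambda_c$. By Eq. (25), the region outside the caps contributes at most $Cv_c\xi^2\Lambda_c/L^2$.

On the caps, let $\hat\Phi(q)$ denote $\Phi$ evaluated with $a=\lambda(q)a_c$. Equation (26) gives $0\le\partial_\lambda\Phi\le2\Phi$, so by Eqs. (22), (23) and (26)

$$L^2E[h_0]\le-\frac{d\hat\Phi}{dq}+C\xi\hat\Phi,\qquad\int_0^Q\hat\Phi\,dq\le C\Lambda_c .$$

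We multiply the first inequality by $1+Cq\xi$, or by $q$, and integrate by parts. Adding the outer region gives

$$\mathcal K\le\frac W{L^2}(L+C\xi\Lambda_c)\quad(E_{2u}),\qquad\mathcal K\le\frac{Cv_c\xi^2\Lambda_c}{L^2}\quad(E_{1g}).\tag{28}$$

Since $\xi\Lambda_c=\eta L$, these are the upper bound in Eq. (4) and the full Fermi surface form of Eq. (6).

For the lower bound, evaluate $F$, $\Phi$ and the form $R_q$ with the polar damping $a_c$, and put $\chi(z)=1-F(Q,z)$. Take the trial current

$$J=\frac{\partial_qF+\chi/Q}{W\nu(q)}$$

on the caps, and $J=0$ elsewhere. It is admissible because $\langle|v_z|J\rangle=F(Q,z)+\chi(z)=1$. Equations (16), (19), (25) and (27) give, for $q\le Q$,

$$R_q[\partial_qF]=-\partial_q\Phi,\qquad R_q(\partial_qF,\chi)=\Phi(Q)\le\frac{\Lambda_c}Q,\qquad R_q[\chi]\le R_Q[\chi]\le3\Lambda_c.$$

From Eqs. (17), (26) and (24) we conclude that

$$\frac W{\mathcal K}\le\int_0^Q\frac\lambda\nu\Big(-\partial_q\Phi+\frac{5\Lambda_c}{Q^2}\Big)dq\le L+C\xi\Lambda_c .\tag{29}$$

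This completes the derivation of Eq. (4).

It remains to bound $\bar\gamma$. Since $0<\langle g\rangle\le1$, Eq. (2) gives $\gamma\langle g\rangle\le\Gamma_0$ for every phase shift. Let $\zeta$ solve the equation for $\zeta_+$ with the initial value 0 in place of 1. Then $0\le\zeta\le\zeta_+\le g$. Put $I=\int a\zeta\,dz$, so that $\langle|v_z|I\rangle\le L\bar\Gamma_0$.

Multiplying the equation for $\zeta$ by $\zeta$ and integrating gives $2q\int s\zeta^2dz\le I$. Integrating the equation itself and using the Cauchy-Schwarz inequality gives

$$\int_0^La\,dz=\zeta(L)+\int_0^La\zeta^2dz+2q\int_0^Ls\zeta\,dz\le1+I+\sqrt{2qLI}.$$

We multiply by $|v_z|/L$, use $q|v_z|\le\bar\Delta_0$, and average over the Fermi surface. The result is

$$\bar\gamma\le v_c/L+\bar\Gamma_0+\sqrt{2\bar\Delta_0\bar\Gamma_0},\tag{30}$$

which implies Eq. (5).

### Finite Temperatures

In the unitarity limit the network (14) holds at every energy, but $\alpha(z)$ is complex and Eq. (19) no longer applies. We compare it with an auxiliary network, marked by a superscript 0, in which $\alpha$ is replaced by its real part $a$. The auxiliary network is of the zero-energy type, with $\gamma(z)$ replaced by ${\rm Im}\,\tilde\epsilon(z)$.

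Equation (8) gives $\pm|r_\pm|'\le-2a|r_\pm|+qs(1-|r_\pm|^2)$, and therefore $|r_\pm|\le r^0_\pm$. From Eq. (12),

$$N\ge\frac{1-|r_+r_-|}{1+|r_+r_-|}\ge g^0,\qquad\frac{{\rm Re}\,F}N\le\frac{|r_+|+|r_-|}{1-|r_+r_-|}\le\frac{F^0}{g^0}.\tag{31}$$

So every resistance in the true network is at most its auxiliary value, and $R[J]\le R^0[J]$ for all $J$.

In the nodal approximation the trial current $\partial_qF^0/W$ now gives $\mathcal K(\epsilon)\ge W/L$. On the full Fermi surface Eq. (29) holds with ${\rm Im}\,\tilde\epsilon$ in place of $\gamma$. For $\delta_0=\pi/2$, Eqs. (2) and (31) give

$${\rm Im}\,\tilde\epsilon=\frac{\Gamma_0\langle N\rangle}{|\langle g\rangle|^2}\le\frac{\Gamma_0}{\langle N\rangle}\le\frac{\Gamma_0}{\langle g^0\rangle}.$$

This is the only property of $\gamma$ that was used to obtain Eq. (30). Thus $\mathcal K(\epsilon)\ge(W/L)/(1+C\eta_0)$ at all energies, and Eq. (11) gives Eq. (7).

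### Planar Barriers

We now add specular, spin-independent barriers parallel to the basal plane, such as stacking faults and tunnel contacts. We work at $\epsilon=0$ in the nodal approximation, with $s$ bounded away from zero in the slab.

A barrier couples the two polar trajectories with the same transverse momentum, which we label by $\rho_3=\pm1$. Both $v_z$ and the gap are odd in $\hat p_z$. With particle-hole matrices $\tau_i$, the Hamiltonian is therefore

$$H=-iv_c\tau_3\rho_3\partial_z+\tau_3U(z)+v_cqs(z)\,\tau_1\rho_3 .$$

The bounded Hermitian matrix $U$ acts on the index $\rho$ and is treated to all orders. It may extend a finite distance outside the slab, where $s=0$. The reservoirs are the regions beyond, with $\gamma>0$ and with $h_0$ equal to 1 or 0.

Let $G=(i\gamma-H)^{-1}$. The occupation matrix is $\hat n=2G\gamma h_0G^\dagger$, and the flux per trajectory is $j=\frac12v_c\,{\rm tr}[\tau_3\rho_3\hat n(z,z)]$. The identity $2i\gamma h_0=G^{-1}h_0-h_0(G^\dagger)^{-1}+[H,h_0]$ gives

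$$\hat n=i(Gh_0-h_0G^\dagger)+\frac{v_c}L\,G\,s\tau_3\rho_3\,G^\dagger .$$

At coinciding points the first term is $h_0(z)$ times the equilibrium matrix, which carries no flux. The chiral symmetry $\tau_2H\tau_2=-H$ gives $G^\dagger=-\tau_2G\tau_2$. The second term is then $(i/L)\,G(\partial_qH)G\tau_2=(i/L)(\partial_qG)\tau_2$. Hence

$$j=\frac1L\frac{\partial F}{\partial q},\qquad F=-\frac{v_c}2\,{\rm tr}\,[\tau_1\rho_3G(z,z)].\tag{32}$$

At $q=0$ the propagator is diagonal in $\tau$, so $F=0$. For large $q$ we use the $2\times2$ matrix form of Eq. (20). It reads $\pm\zeta_\pm'=-2qs\zeta_\pm$ plus terms bounded by a $q$-independent multiple of $(1+\|\zeta_\pm\|)^2$. The initial values at the faces do not depend on $q$, and they are finite for contacts of nonzero transparency. Thus $\zeta_\pm\to0$ at interior points, and $F$ tends to its value 1 in a clean uniform medium.

Equation (21) follows as before, and with it Eq. (3), for every $U$. The result also survives an average over any $q$-independent ensemble of barriers, such as an average over the phases accumulated between them. A barrier only changes which values of $q$ carry the current. This explains the independence of contact transparency noticed in Ref. [9] in the case where reflection reverses the sign of the gap.

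## Commentary

The universal limit of Ref. [3] is the thick, uniform case of a local conservation law. For the $E_{2u}$ state, the residual thermal resistance of a slab measures $\int\Delta_0\,dz$. Impurities affect it only through the gap amplitude and through corrections of order $\eta$, whether or not an impurity band has formed. Equation (7) holds without an extrapolation to $T=0$, so any measured electronic conductance in the elastic regime gives a lower bound on $\mu_2\bar\Delta_0$, to the same accuracy.

Thickness can also replace impurity concentration as the variable that separates the two models. For $E_{2u}$ the product $KL/T$ is constant through the whole crossover. For $E_{1g}$ it is bounded by a quantity proportional to $\bar\gamma+(\hbar v_c/L)\ln2$, and it falls as $1/L$ in the ballistic range. The parameters quoted in Ref. [3] give $v_c\approx5.5$ km/s, so the second term is about 30 mK at $L=1\,\mu$m. Samples of this thickness or less would be needed.

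All of these results are derived within quasiclassical theory, for elastic s-wave scattering and the order parameter (1). The statements on barriers and on basal-plane transport are established in the nodal approximation only. The finite-temperature bound assumes the unitarity limit, which is the one favored by the data analyzed in Ref. [3]. The two limiting cases suggest that the residual value is reached for $T\ll\max(\gamma,v_c/L)$, but we have not derived a uniform estimate of this temperature.

[^1]: The coefficient follows from Eqs. (42) and (43) of Ref. [5] (arXiv version), with $v_c$ and $v_b$ the velocities at the nodes. It agrees with Eqs. (8) and (12) of Ref. [3]. The approximate prefactor in Eq. (9) of Ref. [3] is smaller by a factor of $2/3$.
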